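\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}

\def\R{{\bf R}}
\def\bL{{\bf L}}
\def\D{{\bf D}}
\def\PA{{\widehat A}}
\def\PB{{\widehat B}}
\def\PK{{\widehat K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}

\DeclareMathOperator{\EGV}{EGV}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title[The decomposition problem for extremal sheaves]{The decomposition problem for extremal generic vanishing sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the analogue of the decomposition theorem holds for extremal generic vanishing sheaves on abelian varieties. Apart from isogenies and two trivial cases it always fails, even after a general twist. We also find smooth subvarieties that carry no extremal sheaf, and we determine the ranks of extremal sheaves on the theta divisor of a general principally polarized abelian variety of dimension at most six.
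\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the GV-sheaves on a complex abelian variety $A$ of dimension $g$ whose support is as small as their Fourier--Mukai transform allows.

For a nonzero GV-sheaf, the dimensions of its support and of the support of its transform add up to at least $g$. Y.~Chen \cite{Ch} calls the sheaf \emph{extremal} when equality holds. He proved that the extremal sheaves with support of dimension $d$ form an abelian category $\EGV_d(A)$ of finite length, and that this category computes its own extensions. In these respects extremal sheaves behave like holonomic $\mathcal D$-modules.

The deepest property of holonomic $\mathcal D$-modules is the decomposition theorem, which says that projective direct images preserve semisimplicity \cite{Mo}. In the introduction of \cite{Ch}, its analogue for extremal sheaves is listed as an open problem. Let $f\colon A\to B$ be a surjective homomorphism and let $F\in\EGV_d(A)$. For general $P\in\Pic^0(A)$, the complex $\R f_*(F\otimes P)$ is a sheaf in $\EGV_d(B)$, and it is zero if $d>\dim B$ (Lemma \ref{operations}). So the weakest natural form of the problem is whether this sheaf is semisimple when $F$ is. Our main result answers this for every $f$ and every $d$.

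\begin{theo}\label{main}
Let $f\colon A\to B$ be a surjective homomorphism of abelian varieties of dimensions $g$ and $b$, and let $0\le d\le g$. The following are equivalent:
\begin{itemize}
\item[1)] for every semisimple $F\in\EGV_d(A)$, the sheaf $f_*(F\otimes P)$ is semisimple for general $P\in\Pic^0(A)$;
\item[2)] $f$ is an isogeny, or $d=0$, or $d>b$.
\end{itemize}
More precisely, suppose that $0<d\le b<g$, and let $\ell\ge2$. Then there is a simple $F\in\EGV_d(A)$, of rank one on an integral subvariety, such that $f_*(F\otimes P)$ has Loewy length at least $\ell$ for general $P$.
\end{theo}

The Loewy length of an object is the least number of steps in a filtration with semisimple quotients. Thus no weaker statement of bounded length survives either.

We then ask which subvarieties carry extremal sheaves. We say that $X\subset A$ \emph{carries} $F$ if $F$ is a nonzero $\cO_X$-module in $\EGV_{\dim X}(A)$. By \cite{Ch}, every integral curve carries an extremal sheaf, and so do abelian subvarieties and the loci $W_d$ in Jacobians. In higher dimension there is an obstruction.

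\begin{theo}\label{obstruction}
Let $X\subset A$ be a smooth subvariety of dimension $d\ge2$ that carries an extremal sheaf. Then
$$(2c_2(X)-K_X^2)\cdot H^{d-2}\ge0$$
for every ample class $H$ on $A$. For every $d\ge2$ there are smooth $d$-dimensional subvarieties of abelian varieties that carry no extremal sheaf.
\end{theo}

The ranks of extremal sheaves on theta divisors are another subject left open in \cite{Ch}. On a smooth theta divisor the rank is divisible by every prime $p\le g/2$ \cite[Theorem 3.7]{Ch}. Using Kanev's correspondences \cite{Ka} and the uniformization of $\mathcal A_6$ in \cite{ADFIO}, we show that in low dimension there is no other restriction.

\begin{theo}\label{theta}
Let $(A,\Theta)$ be a general principally polarized abelian variety of dimension $g=2,3,4,5$ or $6$. The ranks of the extremal sheaves carried by $\Theta$ are exactly the positive multiples of $1,1,2,2$ or $6$, respectively.
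\end{theo}

\begin{rema}
For $g\ge7$ we do not know whether a general theta divisor carries any extremal sheaf. Theorem \ref{obstruction} makes no claim about sheaves on nonreduced thickenings of $X$.
\end{rema}

Section 2 recalls what we need from \cite{Ch} and treats direct images and convolutions. Theorem \ref{main} is proved in Section 3, first for sheaves on curves and then in general. Sections 4 and 5 contain the proofs of Theorems \ref{obstruction} and \ref{theta}.

\section{Notation and Preliminaries}

We work over $\mathbb C$. For an abelian variety $A$ of dimension $g$, we write $\PA=\Pic^0(A)$ and let $\cP$ be the normalized Poincar\'e bundle. We let $\D(A)$ be the bounded derived category of coherent sheaves and $\Phi_A\colon\D(A)\to\D(\PA)$ the transform with kernel $\cP$. For $F\in\D(A)$ we set
$$\Sigma(F):=\Supp\Phi_A(F)=\{P\in\PA\mid H^*(A,F\otimes P)\ne0\}.$$
The convolution $F_1*\dots*F_k$ is the derived direct image of $F_1\boxtimes\dots\boxtimes F_k$ under the addition map. By \cite{Mu},
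\begin{equation}\label{mukai}
\Phi_A(F_1*F_2)\simeq\Phi_A(F_1)\otimes^{\bL}\Phi_A(F_2).
\end{equation}

\begin{defi}
A coherent sheaf $F$ on $A$ is a GV-sheaf if the locus of $P\in\PA$ with $H^i(A,F\otimes P)\neq0$ has codimension at least $i$ for all $i$. The category $\EGV_d(A)$ consists of the GV-sheaves with $\dim\Supp F\le d$ and $\dim\Sigma(F)\le g-d$. It is zero if $d>g$.
\end{defi}

The words simple and semisimple always refer to this category. We use the following results.

\begin{theo}[{\cite[Theorems A, 2.10 and 3.3]{Ch}}]\label{chen}
\leavevmode
\begin{itemize}
\item[1)] $\EGV_d(A)$ is an abelian category of finite length, closed under extensions. Its kernels and cokernels are those of coherent sheaves. Its nonzero objects are Cohen--Macaulay and pure of dimension $d$.
\item[2)] For $F\in\EGV_d(A)$ we have $\Phi_A(F)=F^\sharp[-d]$ with $F^\sharp$ a sheaf. The functor $F\mapsto F^\sharp$ is an exact equivalence $\EGV_d(A)\to\EGV_{g-d}(\PA)$.
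\item[3)] If $F\in\D(A)$ satisfies $\dim\Supp F\le d$ and $\dim\Sigma(F)\le g-d$, then all its cohomology sheaves lie in $\EGV_d(A)$.
\item[4)] For $F\in\EGV_d(A)$ and $H$ ample, $\chi(F\otimes H^t)$ is a constant multiple of $t^d$.
\end{itemize}
\end{theo}

\begin{rema}\label{curves}
Let $u\colon C\to A$ be a nonconstant map from a smooth connected projective curve. Let $L$ be a line bundle of degree $g(C)-1$ with $H^0(C,L\otimes u^*P)=0$ for some $P\in\PA$. Then $u_*L\in\EGV_1(A)$.

Locally, $(u_*L)^\sharp$ is the cokernel of a square matrix. Its determinant defines the pull-back of the theta divisor of $\Pic^{g(C)-1}(C)$ under $P\mapsto L\otimes u^*P$. This pull-back has support $\Sigma(u_*L)$, and it is ample if $u^*\colon\PA\to\Pic^0(C)$ is finite.
\end{rema}

The second part of the next lemma is contained in \cite[Theorem 2.26]{Ch}.

\begin{lemm}\label{operations}
\leavevmode
\begin{itemize}
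\item[1)] Let $f\colon A\to B$ be a surjective homomorphism and let $F\in\EGV_d(A)$. For general $P\in\PA$, the complex $\R f_*(F\otimes P)$ is a sheaf in $\EGV_d(B)$.
\item[2)] Let $F_j\in\EGV_{d_j}(A)$ and $d=\sum d_j\le g$. If $\dim\bigcap_j\Sigma(F_j)\le g-d$, then $F_1*\dots*F_k$ is a sheaf in $\EGV_d(A)$.
\end{itemize}
\end{lemm}

\begin{proof}
In 1), the set $\Sigma(\R f_*(F\otimes P))$ is the inverse image of $\Sigma(F)$ under the finite map $\beta\mapsto P\otimes f^*\beta$. For general $P$ it has dimension at most $\dim B-d$. In particular it is empty if $d>\dim B$, and then the complex is zero. In 2), we have $\Sigma(F_1*\dots*F_k)=\bigcap\Sigma(F_j)$.

In both cases Theorem \ref{chen}.3 shows that all the cohomology sheaves lie in $\EGV_d$. The higher ones are higher direct images of a sheaf of dimension at most $d$, so their supports have dimension less than $d$. They vanish by purity.
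\end{proof}

\begin{lemm}\label{isogeny}
Let $f\colon A\to B$ be an isogeny. Then $f_*$ and $f^*$ preserve $\EGV_d$, and $f_*$ preserves semisimplicity.
\end{lemm}

\begin{proof}
Both functors are exact and preserve the dimensions of $\Supp$ and $\Sigma$, so the first claim follows from Theorem \ref{chen}.3.

Let $F$ be semisimple and let $G\subset f_*F$ be a subobject. The sheaf $f^*f_*F\simeq\bigoplus_{x\in\ker f}t_x^*F$ is semisimple, so it retracts onto $f^*G$. Averaging over $\ker f$ gives an equivariant retraction, which descends to a retraction of $f_*F$ onto $G$.
\end{proof}

\section{Direct images of simple extremal sheaves}

In this section $f\colon A\to B$ is a surjective homomorphism with $0<b<g$. We choose a quotient $q\colon A\to K$ such that $(f,q)\colon A\to B\times K$ is an isogeny, and an ample line bundle $\Lambda$ on $K$.

The direct image of $\cO_A$ under $(f,q)$ is a finite sum $\bigoplus_i\beta_i\boxtimes\gamma_i$, with $\beta_i\in\PB$ and $\gamma_i\in\PK$. Hence
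\begin{equation}\label{flat}
\R f_*q^*\Lambda\simeq\bigoplus_i\beta_i\otimes H^0(K,\Lambda\otimes\gamma_i).
\end{equation}

Every $P\in\PA$ can be written as $f^*\beta\otimes q^*\gamma$, and tensoring with $\beta$ is an exact autoequivalence of $\EGV_d(B)$. It is therefore enough to consider twists $P=q^*\gamma$ with $\gamma\in\PK$ general.

\subsection{Sheaves on curves}

We first show that an essentially arbitrary vector bundle on a curve in $B$ can be placed inside the direct images of all general twists of a single line bundle.

\begin{prop}\label{universal}
Let $\Gamma\subset B$ be a smooth connected curve. Let $U$ be a vector bundle of rank $\ell\ge2$ on $\Gamma$ with $H^0(\Gamma,U\otimes\beta_i)=0$ for all $i$. Then there are a smooth connected curve $C$, a morphism $\iota\colon C\to A$ birational onto its image, and a line bundle $L$ on $C$ such that
\begin{itemize}
\item[1)] $H^0(C,L)=H^1(C,L)=0$;
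\item[2)] $U$ is a subsheaf of $f_*(\iota_*L\otimes q^*\gamma)$ for general $\gamma\in\PK$.
\end{itemize}
\end{prop}

\begin{proof}
Let $A_\Gamma$ be a connected component of $f^{-1}(\Gamma)$. It is smooth over $\Gamma$, of relative dimension $g-b$. Let $T=\mathbb P(U)\times_\Gamma A_\Gamma$, let $N$ be the tautological quotient line bundle of $U$ on $T$, and set $L_0=N\otimes q^*\Lambda$. By \eqref{flat} and base change, $H^0(T,L_0)$ is a direct summand of
$$\bigoplus_iH^0(\Gamma,U\otimes\beta_i)\otimes H^0(K,\Lambda\otimes\gamma_i).$$
Hence $H^0(T,L_0)=0$.

Fix $y\in\Gamma$. Choose points $x_1,\dots,x_\ell\in T$ over $y$ whose images in $A$ are distinct and whose images in $\mathbb P(U_y)$ span that projective space. Let $C\subset T$ be a complete intersection of $\dim T-1$ general hypersurfaces through these points, of large and rapidly increasing degrees. Then $C$ is a smooth connected curve, and $\pi\colon C\to\Gamma$ is finite.

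At each step we cut a smooth variety of dimension at least two by a divisor of large degree, so Serre vanishing and duality show that sections of $L_0$ lift. Therefore $H^0(C,L_0)=0$.

The fibre of $T\to A$ through $x_1$ has dimension $\ell-1$, and we cut by $\ell-1+g-b\ge\ell$ hypersurfaces. So $C$ meets this fibre only in the reduced point $x_1$. It follows that $\iota\colon C\to A$ is birational onto its image. The evaluation map $U_y\to\bigoplus_jN_{x_j}$ is injective, so $U\to\pi_*(N|_C)$ is generically injective, hence injective.

If a line bundle on $C$ has $h^0=0$ and $h^1>0$, then adding a general point keeps $h^0=0$ and lowers $h^1$ by one. Thus there is an effective divisor $Z$ such that $L=L_0|_C(Z)$ satisfies 1).

For general $\gamma$, some section of $\Lambda\otimes\gamma$ is nonzero at $q(\iota(x_1))$. Multiplying by this section and by the equation of $Z$ embeds $N|_C$ in $L\otimes\iota^*q^*\gamma$. Applying $\pi_*$ gives 2).
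\end{proof}

Next we choose $U$ so that its transform is generically nonreduced. This property will survive convolution.

\begin{lemm}\label{thick}
For every $\ell\ge2$ there are a smooth connected curve $\Gamma\subset B$, a line bundle $M$ on $\Gamma$, and a vector bundle $U$ on $\Gamma$ with the following properties.
\begin{itemize}
\item[1)] $M\in\EGV_1(B)$, and $D:=\Sigma(M)$ is an ample divisor.
\item[2)] $U$ is an iterated extension of $\ell$ copies of $M$, and $H^0(\Gamma,U\otimes\beta_i)=0$ for all $i$.
\item[3)] There is a dense open subset $D^\circ\subset D$ at whose points
$$M^\sharp\simeq\cO_{\PB}/(t)\qquad\text{and}\qquad U^\sharp\simeq\cO_{\PB}/(t^\ell),$$
where $t$ is a local equation of $D$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $\Gamma$ be a smooth complete intersection curve in $B$, or $\Gamma=B$ if $b=1$. Let $M$ be a general line bundle of degree $g(\Gamma)-1$. Then $H^0(\Gamma,M\otimes\beta_i)=0$ for all $i$, and 1) holds by Remark \ref{curves}.

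By Kleiman's transversality theorem, the determinantal divisor of Remark \ref{curves} is generically smooth. At its smooth points the matrix has corank one, so $M^\sharp\simeq\cO/(t)$ there. Choose a translation-invariant vector field $v$ on $\PB$ that is not everywhere tangent to any component of $D$. Let $D^\circ$ be the set of smooth points of $D$ where $v(t)\ne0$.

Let $S\simeq\Spec\mathbb C[\eps]/(\eps^\ell)$ be a subscheme of $\PB$ supported at the origin and tangent to $v$. Let $\cU$ be the direct image on $B$ of $\cP|_{B\times S}$. It is an iterated extension of $\ell$ copies of $\cO_B$, so $U=M\otimes\cU$ satisfies 2).

By base change, $U^\sharp\simeq p_*m^*M^\sharp$, where $p,m\colon\PB\times S\to\PB$ are the projection and the addition. At a point of $D^\circ$ we have $m^*t=t+\eps w$ with $w$ a unit. Hence
$$U^\sharp\simeq\cO[\eps]/(\eps^\ell,\ t+\eps w).$$
This $\cO$-module is killed by $t^\ell$, and by Nakayama's lemma it is generated by $1$. It has length $\ell$ at the generic point of $D$. Since $\cO/(t^\ell)$ has the same length and no embedded points, the surjection $\cO/(t^\ell)\to U^\sharp$ is an isomorphism.
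\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
Assume 2). If $f$ is an isogeny, then 1) is Lemma \ref{isogeny}. If $d=0$, the semisimple objects are the sums of skyscraper sheaves of length one, and $f_*$ preserves them. If $d>b$, the direct image is zero for general $P$ by Lemma \ref{operations}.

It remains to prove the last assertion of the theorem. Assume $0<d\le b<g$. Take $M,U,D,D^\circ$ from Lemma \ref{thick}. Apply Proposition \ref{universal} to $U$, and set $F_1=\iota_*L\in\EGV_1(A)$.

\medskip
\noindent{\bf Step 1.} Choose the support.

Set $C_1=C$. We construct smooth complete intersection curves $C_2,\dots,C_d$ in $A$ such that, for each $j$, the addition map sends $C_1\times\dots\times C_j$ birationally onto its image $Z_j$.

Suppose $Z_{j-1}$ has been constructed, and fix $z\in Z_{j-1}$. We have $\dim Z_{j-1}\le d-1\le g-2$. So a general complete intersection curve $C_j$ of large degree through $0$ meets $z-Z_{j-1}$ only in the reduced point $0$. The fibre of $Z_{j-1}\times C_j\to A$ over $z$ is then one reduced point, and this proper map is birational onto its image.

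\medskip
\noindent{\bf Step 2.} Define $F$.

For $2\le j\le d$, take a line bundle on $C_j$ with no cohomology, and let $F_j\in\EGV_1(A)$ be its twist by an element $P_j\in\PA$ to be chosen. For $\gamma\in\PK$ put
$$E_j(\gamma)=\R f_*(F_j\otimes q^*\gamma)\quad(1\le j\le d),\qquad
W(\gamma)=\bigcap_{j\ge2}\Sigma(E_j(\gamma)).$$
If $d=1$, we set $W(\gamma)=\PB$.

Fix a general $\gamma_0$, so that $E_1(\gamma_0)\in\EGV_1(B)$. Changing $P_j$ translates the divisor $\Sigma(F_j)\subset\PA$. By Kleiman's theorem, for general $P_2,\dots,P_d$ we have $\dim\bigcap_{j\ge1}\Sigma(F_j)\le g-d$, and for $\gamma=\gamma_0$ we have
\begin{equation}\label{dims}
\begin{aligned}
\dim W(\gamma)&\le b-d+1,\\
\dim\big(W(\gamma)\cap\Sigma(E_1(\gamma))\big)&\le b-d,\\
\dim\big(W(\gamma)\cap(D\smallsetminus D^\circ)\big)&\le b-d-1.
\end{aligned}
\end{equation}
Fix such $P_j$. By semicontinuity, \eqref{dims} holds for general $\gamma$.

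By Lemma \ref{operations}, the convolution $F:=F_1*\dots*F_d$ lies in $\EGV_d(A)$. By Step 1, it is a sheaf of rank one on the integral variety $Z_d$. If $F'\subset F$ is a nonzero subobject, then $F/F'$ has support of dimension less than $d$, so it is zero by purity. Thus $F$ is simple.

\medskip
\noindent{\bf Step 3.} Find a subobject of the direct image.

Fix a general $\gamma$ and drop it from the notation. Each $E_j$ lies in $\EGV_1(B)$, and $U\subset E_1$. Put $G=E_2*\dots*E_d$, where for $d=1$ this means the skyscraper sheaf at the origin. By \eqref{dims} and Lemma \ref{operations}, $G\in\EGV_{d-1}(B)$, and $\Sigma(G)=W$. Twists by $\PA$ and direct images by homomorphisms both commute with convolution, so
$$\R f_*(F\otimes q^*\gamma)\simeq E_1*G.$$

Let $E$ be a subquotient of $E_1$ in $\EGV_1(B)$. Then $\Sigma(E)\subset\Sigma(E_1)$ by Theorem \ref{chen}.2, so $E*G$ is a sheaf in $\EGV_d(B)$ by \eqref{dims}. Convolution with $G$ is therefore exact on these subquotients. It follows that $U*G$ is a subobject of $f_*(F\otimes q^*\gamma)$, and that it is an iterated extension of copies of $M*G$.

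\medskip
\noindent{\bf Step 4.} Bound the Loewy length.

For $j\geq2$ the map $\PB\to\Pic^0(C_j)$ is finite, so $\Sigma(E_j)$ is the support of an ample divisor. Since $d\le b$, the set $D\cap W$ is nonempty and has dimension at least $b-d$. By \eqref{dims}, it contains a point $x\in D^\circ$.

Let $V\ne0$ be the stalk of $G^\sharp$ at $x$. By \eqref{mukai} and Theorem \ref{chen}.2, the complex $M^\sharp\otimes^{\bL}G^\sharp$ is a sheaf. Hence $t$ is not a zero divisor on $V$. By Lemma \ref{thick},
$$(M*G)^\sharp_x\simeq V/tV\qquad\text{and}\qquad(U*G)^\sharp_x\simeq V/t^\ell V.$$

Every simple subquotient $Q$ of $U*G$ is a subquotient of $M*G$, so $t$ kills $Q^\sharp_x$. The same then holds for semisimple subquotients. If $U*G$ had Loewy length less than $\ell$, then $t^{\ell-1}$ would kill $V/t^\ell V$. This would give $V=tV$, contradicting Nakayama's lemma. So $U*G$ has Loewy length at least $\ell$, and so does $f_*(F\otimes q^*\gamma)$.
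\end{proof}

\section{An obstruction for smooth subvarieties}

Let $X\subset A$ be a smooth subvariety of dimension $d\ge2$, and let $E$ be an extremal sheaf carried by $X$. Since $E$ is Cohen--Macaulay of dimension $d$, it is a vector bundle on $X$, of rank $r$, say. In Theorem \ref{obstruction} we may take $H$ symmetric and very ample. We write $E(t)=E\otimes H^t$ and $\delta=H^d\cdot X$.

The next lemma is the analogue of the semistability of Ulrich bundles \cite{CH}. Its proof uses Pardini's device \cite{Pa} of pulling back by multiplication by $n$.

\begin{lemm}\label{semistable}
The bundle $E$ is slope semistable with respect to $H$, and $2c_1(E)\cdot H^{d-1}=rK_X\cdot H^{d-1}$.
\end{lemm}

\begin{proof}
The sheaf $E^\vee\otimes\omega_X$ is a shift of the derived dual of $E$ on $A$. It is extremal by Serre duality and Theorem \ref{chen}.3.

Let $X_n$ be the inverse image of $X$ under multiplication by $n$, and let $E_n$ be the pull-back of $E$. By Lemma \ref{isogeny}, $E_n^\vee\otimes\omega_{X_n}$ is a GV-sheaf. Its twists by ample line bundles therefore have no higher cohomology \cite[Proposition 3.1]{PP}. By duality,
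$$H^i(X_n,E_n(-j))=0\qquad\text{for }i<d\text{ and }j>0.$$

Let $Y_k\subset X_n$ be the $k$-dimensional intersection with general members of $|H|$. Descending induction on $k$ gives $H^i(Y_k,E_n(-j))=0$ for $i<k$ and $j>0$.

Let $E'\subset E$ be a subsheaf of rank $r'>0$, with pull-back $E'_n$. Its restriction to $Y_k$ is a subsheaf of $E_n|_{Y_k}$. For $k\ge1$ and $m\ge0$ we get
$$h^0(Y_k,E'_n(m))\le\sum_{j=0}^mh^0(Y_{k-1},E'_n(j)).$$
The set $Y_0$ has $n^{2g-2d}\delta$ points, so
$$h^0(X_n,E'_n(m))\le r'\delta\,n^{2g-2d}\binom{m+d}{d}.$$

Take $m=n^2t$, with $t$ so large that no twist of $E'(t)$ by $\PA$ has higher cohomology. The left-hand side is then $n^{2g}\chi(E'(t))$. Letting $n\to\infty$ gives $\chi(E'(t))\le r'\delta\,t^d/d!$. Comparing the coefficients of $t^{d-1}$, we obtain
$$(2c_1(E')-r'K_X)\cdot H^{d-1}\le0.$$
For $E'=E$ equality holds, by Theorem \ref{chen}.4.
\end{proof}

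\begin{proof}[Proof of Theorem \ref{obstruction}]
Put $\xi=c_1(E)-\frac r2K_X$ and $\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2$. The coefficient of $t^{d-2}$ in $\chi(E(t))$ vanishes by Theorem \ref{chen}.4. By Riemann--Roch, this says that
$$\frac{r^2}{12}\,(2c_2(X)-K_X^2)\cdot H^{d-2}=(\Delta(E)-\xi^2)\cdot H^{d-2}.$$
By Lemma \ref{semistable}, Bogomolov's inequality gives $\Delta(E)\cdot H^{d-2}\ge0$, and the Hodge index theorem gives $\xi^2\cdot H^{d-2}\le0$. This proves the inequality.

For the examples we use Hirzebruch's surfaces \cite{Hi}. Let $S$ be the normalization of $\overline M_{0,5}$ in the maximal abelian cover of $M_{0,5}$ of exponent $5$. It is a smooth surface with $K_S^2=5625$ and $c_2(S)=1875$, so $2c_2(S)-K_S^2<0$.

The surface $S$ embeds in a product of Fermat quintics \cite{BC}, and we recall why. The five forgetful maps embed $\overline M_{0,5}$ in $(\mathbb P^1)^5$, and each lifts to a map from $S$ to the Fermat quintic. The $\mathfrak S_5$-translates of the chart
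$$\{(x,y)\in\mathbb A^2\mid(1-x)(1-y)(1-xy)\ne0\}$$
cover $\overline M_{0,5}$. Over this chart, $S$ is obtained by adjoining fifth roots of $x$, $y$, $1-x$, $1-y$ and $1-xy$. These functions are cross-ratios, so their fifth roots are affine coordinates on the Fermat factors.

Hence $S$ embeds in a product of Jacobians. If $A'$ is an abelian variety of dimension $d-2$, then $S\times A'$ is a smooth subvariety of an abelian variety, and it violates the inequality for any product polarization.
\end{proof}

\begin{coro}
A smooth surface $X$ in an abelian variety that carries an extremal sheaf satisfies $K_X^2\le8\chi(\cO_X)$.
\end{coro}

\begin{proof}
Combine Theorem \ref{obstruction} with Noether's formula.
\end{proof}

\section{Theta divisors}

Let $C$ be a smooth connected projective curve with Jacobian $J$. Let $R$ be an effective symmetric divisor on $C\times C$, possibly zero, that is disjoint from the diagonal $\Delta$. Suppose that the induced endomorphism $\sigma$ of $J$ satisfies $(\sigma-1)(\sigma+e-1)=0$ for an integer $e\ge1$.

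Kanev \cite{Ka} proved that the polarization of $J$ restricts on $A=\im(1-\sigma)$ to $e$ times a principal polarization $\Theta$; see also \cite[Section 12.9]{BL}. We say that $(A,\Theta)$ has a \emph{Kanev presentation of exponent $e$}. Kanev also showed that a suitable theta divisor of $J$ cuts out $e\Theta$ on $A$. We need a version of this statement for sheaves.

\begin{prop}\label{kanev}
Suppose that $\Theta$ is irreducible and that $(A,\Theta)$ has a Kanev presentation of exponent $e$. Then $\Theta$ carries an extremal sheaf of rank $e$.
\end{prop}

\begin{proof}
Identify $A$ with $\PA$ and $J$ with its dual by the principal polarizations. Let $j\colon A\to J$ be the inclusion, so that $j\circ\hat\jmath=1-\sigma$. Let $u\colon C\to A$ be the composition of an Abel--Jacobi map with $\hat\jmath$, and put $\psi(x,y)=u(x)-u(y)$.

The correspondence $\psi^*\cO(\Theta)$ induces $j\circ\hat\jmath$ on $J$. Therefore $\cO(R-\Delta)\otimes\psi^*\cO(\Theta)$ induces zero, and
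\begin{equation}\label{trivial}
\cO(R-\Delta)\otimes\psi^*\cO(\Theta)\simeq L\boxtimes L'
\end{equation}
for line bundles $L$ and $L'$ on $C$. Restricting to $\Delta$ gives $L\otimes L'\simeq\omega_C$. By symmetry $\deg L=\deg L'$, so $\chi(L)=0$.

Let $\cL=L\otimes(u\times1)^*\cP$ on $C\times A$, and let $p\colon C\times A\to A$ be the projection. We claim that $R^1p_*\cL$ is killed by the ideal of $\Theta$.

Fix $y\in C$, and let $\rho$ and $\theta$ be equations of $R$ and $\Theta$. By \eqref{trivial} and the theorem of the cube,
$$(x,a)\longmapsto\rho(x,y)\,\theta(u(x)-u(y)+a)$$
is a section of $\cL(y\times A)$ twisted by a line bundle pulled back from $A$. Since $\rho(y,y)\ne0$, its restriction to $y\times A$ has divisor $\Theta$. The exact sequence
$$p_*\cL(y\times A)\longrightarrow\cL(y\times A)|_{y\times A}\overset{\partial_y}{\longrightarrow}R^1p_*\cL$$
shows that the image of $\partial_y$ is killed by the ideal of $\Theta$. For $g(C)$ distinct points $y_i$ we have $R^1p_*\cL(\sum y_i\times A)=0$, so the images of the $\partial_{y_i}$ generate $R^1p_*\cL$. This proves the claim.

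In particular, the general twist of $L$ by $\PA$ has no cohomology. By Remark \ref{curves}, $u_*L\in\EGV_1(A)$. By Theorem \ref{chen}.2, the $\cO_\Theta$-module $R^1p_*\cL=(u_*L)^\sharp$ is extremal. By Remark \ref{curves} again, its first Chern class is the restriction of the polarization of $J$, namely $e[\Theta]$. So its rank on $\Theta$ is $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
The divisor $\Theta$ is smooth and irreducible. By \cite[Theorem 3.7]{Ch}, the rank of an extremal sheaf carried by $\Theta$ is even if $g=4$ or $5$, and is divisible by $6$ if $g=6$. Since we may take direct sums, Proposition \ref{kanev} reduces the theorem to finding Kanev presentations of exponents $1,1,2,2,6$.

For $g\le3$, the variety $A$ is a Jacobian, and we take $R=0$.

For $g=4$ or $5$, it is the Prym variety of an \'etale double cover \cite{Be}. We take for $R$ the graph of the covering involution.

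For $g=6$, it is shown in \cite{ADFIO} that $A$ is the Prym--Tyurin variety of a degree $27$ cover of $\mathbb P^1$ with monodromy group $W(E_6)$ and with reflections as local monodromies. Here $R$ is Kanev's correspondence, defined by the incidence of the $27$ lines on a cubic surface. It has no fixed point and satisfies $(\sigma-1)(\sigma+5)=0$.
\end{proof}

\end{document}
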